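\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ki}{\mathrm{Ki}}
\newcommand{\rsum}{{\sum_l}^{*}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\begin{document}

\begin{center}
{\bf ALL-ORDER CORRECTIONS TO THE EIKONAL AMPLITUDE\\ IN THE QUASI-POTENTIAL MODEL OF LINEARIZED GRAVITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}: The Logunov-Tavkhelidze equation with the Yukawa quasi-potential of graviton exchange is studied at high energy and fixed momentum transfer. The exact amplitude is expanded to every order in $1/p$, with a proved remainder and without expansion in the coupling. It consists of an eikonal series and of contact terms, polynomial in $t$, which come from the lowest partial waves. The leading coefficient of each contact term is found by solving the massless equation with the Newton potential exactly. The complete second correction is given explicitly. It contains a term oscillating in $\ln s$, so that a pure expansion in powers of $1/p$ ends with the first correction. The total cross section of the model has a finite limit.

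\section{Introduction}

The eikonal approximation describes high energy scattering by a phase accumulated along a straight line. In gravity it has been developed from shock waves and Feynman diagrams \cite{tH,ACV,ASS,DHRV}. Another line of work starts from the Logunov-Tavkhelidze equation \cite{LT,Gar}, with a Yukawa quasi-potential for a graviton of regulator mass $\mu$. In this model the eikonal term and a formal correction of relative order $1/p$ were obtained in \cite{HX,HHX} and by Do Thu Ha \cite{Ha}. These derivations assume a smooth potential, although the Yukawa potential is singular, and they do not estimate the error. To our knowledge, no second correction has been found.

More is known for local equations. For the Schr\"odinger equation higher corrections were derived formally in \cite{Wal,Swi}, and complete expansions for smooth potentials were proved by Yafaev \cite{Yaf}. Krachkov, Lee and Milstein \cite{KLM} expanded the known Dirac amplitude in an unscreened Coulomb field. They found that the waves with $l\sim1$ contribute at the same order as the second correction, so that quasiclassical methods alone stop at the first. The same mechanism operates here. However, our potential is screened and our equation is nonlocal. Its Coulomb problem has been treated by asymptotic methods \cite{Gog}, but we know of no exact phase shifts for it.

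The aim of this paper is to find both contributions and to control the error. For the normalized amplitude $\mathcal F$ and any fixed eikonal coupling $\eta>0$ we prove an expansion to all orders, which begins with
\begin{equation}\label{main}
\mathcal F=F_0(t)+\frac\mu pF_1(t)+\frac{\mu^2}{p^2}\left[F_2(t)+C_0(\eta)\Big(\frac{2p}{e^{\gamma_E}\mu}\Big)^{2i\eta}\right]+O(p^{-3+\nu}).
\end{equation}
Here $\nu>0$ is arbitrary, $\gamma_E$ is Euler's constant, and all four coefficients are explicit.

In section 2 the corrections to the eikonal phase are derived to all orders. In section 3 the low partial waves are found, the amplitude is summed, and the result is compared with \cite{HHX,Ha}. Section 4 contains the conclusion.

\section{Correction terms to all orders}

\subsection{The quasi-potential equation}

For two scalar particles of mass $m>0$, the equation and the quasi-potential of \cite{Ha} are
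\begin{equation}\label{LT}
(-\nabla^2-p^2)\psi=V\,(m^2-\nabla^2)^{-1/2}\psi,\qquad V=\frac{\kappa^2s\,e^{-\mu r}}{2\pi r},\qquad s=4E^2=4(p^2+m^2).
\end{equation}
We put $\varphi=E(m^2-\nabla^2)^{-1/2}\psi$ and measure lengths in units of $1/p$. With $k=\sqrt{-\nabla^2}$, the equation becomes $H\varphi=0$, where
\begin{gather}
H=wX-U,\qquad X=k^2-1,\qquad w=\sqrt{1+\beta^2X},\qquad U=\frac{2\eta e^{-\ep r}}r,\\
\beta=p/E,\qquad \ep=\mu/p,\qquad \eta=\kappa^2E/(\pi p).\nonumber
\end{gather}
We treat these parameters as independent, with $\eta$ in a compact subset of $(0,\infty)$, $\frac12\le\beta\le1$, and $\ep\ge0$ small. Constants implied by $O$ and $\lesssim$ are uniform in them and in the angular momentum $l$. The letter $c$ denotes absolute exponents, independent of the order of any expansion.

Let $L=l+\frac12$, $S_l=e^{2i\delta_l}$ and $t=-4p^2\sin^2(\theta/2)$. The amplitude in the normalization of \cite{Ha} and the total cross section are
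\begin{equation}\label{amp}
T=-\frac{ipE}{2\pi^2\mu^2}\mathcal F,\qquad \mathcal F=\ep^2\sum_{l\ge0}L(S_l-1)P_l(\cos\theta),\qquad \sigma_{\rm tot}=-\frac{4\pi}{\mu^2}\Re\mathcal F\big|_{t=0}.
\end{equation}

All error estimates will follow from one bound. Let $\|\cdot\|$ be the $L^2(\mathbb R^3)$ norm, $\|\cdot\|_3$ the norm of the Sobolev space $\mathcal H^3$, and $\|f\|_*=\|(1+r)f\|+\|r\partial_rf\|$. For sufficiently small $\ep$ we claim that
\begin{equation}\label{apriori}
\|y\|_3\lesssim\|Hy\|_*,\qquad y\in\mathcal H^3 .
\end{equation}
Put $f=Hy$ and note that $w\ge k/2$. The proof has three steps.

(i) Hardy's inequality gives $\|Uy\|\le4\eta\|ky\|$. Hence $H$ is self-adjoint on $\mathcal H^3$, and $\|k^3y\|\lesssim\|f\|+\|ky\|$. By interpolation,
$$\|k^2y\|+\|k^3y\|\lesssim\|f\|+\|k^{1/2}y\|.$$

(ii) The equation can be written as $(w+U)Xy=f+Uk^2y$. The semigroup generated by $-w$ has a positive kernel, and $U\ge0$. For $a>0$ the Trotter formula therefore gives $|(w+U+a)^{-1}g|\le(w+a)^{-1}|g|$ pointwise. By Hardy's inequality the right side has norm at most $4\|rg\|$. Since $a(w+U+a)^{-1}\to0$ strongly as $a\to0$, we get $\|Xy\|\le4\|rf\|+8\eta\|k^2y\|$. Together with (i), this gives
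$$\|y\|_3\lesssim\|f\|_*+\|k^{1/2}y\|.$$

(iii) We use the virial argument of \cite{Wei}. Let $I_ay=e^{3a/2}y(e^a\vec r)$. Divide the identity
$$\la y,(I_{-a}HI_a-H)I_{-a}y\ra=\la y,I_{-a}f\ra-\la I_af,y\ra$$
by $a$ and let $a\to0$. The result is
$$\la y,[k\partial_k(wX)+r\partial_rU]y\ra=-2\Re\la y,(r\partial_r+\tfrac32)f\ra.$$
Subtract $2\la y,Hy\ra$ from both sides and use
$$k\partial_k(wX)-2wX=w\Big(2+\frac{\beta^2k^2}{w^2}X\Big)\ge w,\qquad r\partial_rU+2U=(1-\ep r)U\ge-2\eta\ep .$$
It follows that $\|k^{1/2}y\|^2\lesssim\ep\|y\|^2+\|y\|\|f\|_*$. Inserting this into (ii) proves (\ref{apriori}).

The bound also shows that the amplitude exists for small $\ep>0$ and $\beta<1$. The free Green function is $(X-i0)^{-1}-\beta^2/[w(w+1)]$. Its second term is $O(k^{-2})$ and has an exponentially decreasing kernel, so the usual Fredholm theory of the Lippmann-Schwinger equation applies. A homogeneous solution has no outgoing wave, by conservation of flux. It therefore lies in $\mathcal H^3$ and vanishes by (\ref{apriori}). The scattering solution is thus unique, and $|S_l|=1$.

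\subsection{Comparison with an approximate wave function}

From now on we work in one partial wave. Radial functions are multiplied by $r$, so that $X=-\partial_r^2+l(l+1)/r^2-1$ and $\la f,g\ra=\int_0^\infty fg\,dr$ for real functions. Let $\mathcal W_n$ be the class of smooth functions $A\cos r+B\sin r$ that vanish for $r\le1$ and have $\partial_r^jA,\partial_r^jB=O(r^{-n-j})$ for all $j$. Both $X$ and $U$ map $\mathcal W_n$ into $\mathcal W_{n+1}$.

Fix a smooth step $\Theta$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$, and put
\begin{equation}
W_\alpha=\Theta(r)\sin\Big(r-\frac{l\pi}2+\alpha+\eta\ln2+\eta\int_1^r e^{-\ep r'}\frac{dr'}{r'}\Big).
\end{equation}
Then $W_\alpha\in\mathcal W_0$ and $(X-U)W_\alpha\in\mathcal W_2$, with bounds uniform in $\ep$ and polynomial in $L$. The nonlocality is handled by Taylor's formula
\begin{equation}\label{Taylor}
wX=\sum_{n<N}w_nX^{n+1}+R_N(k)X^{N+1},\qquad w_n=\binom{1/2}{n}\beta^{2n},\qquad N\ge1 .
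\end{equation}
The functions $R_N$, $\partial_kR_N$ and $k\partial_kR_N$ are bounded, so $R_N$ is a bounded operator in the norm $\|\cdot\|_*$. In particular $\|HW_\alpha\|_*\lesssim L^c$. By (\ref{apriori}), the real scattering solution has the form
\begin{equation}\label{exact}
\varphi=W_\alpha+y,\qquad \|y\|_3\lesssim L^c,\qquad \delta_l=\alpha+\eta\Big(\ln\frac2\ep-\gamma_E\Big)+O(\ep).
\end{equation}

Let $g\in\mathcal W_0$ and $(X-U)g\in\mathcal W_2$. Cutting off $g$ or $W_\alpha$ smoothly at $r\sim R$ and letting $R\to\infty$ gives
$$\la y,Hg\ra=\la Hy,g\ra,\qquad \la W_\alpha,R_1X^2g\ra=\la XW_\alpha,R_1Xg\ra=\la R_1X^2W_\alpha,g\ra.$$
Indeed, the images of the discarded tail under $X$ and $U$ tend to zero in every Sobolev norm, and functions with finite $\|\cdot\|_*$ are integrable. Since $Hy=-HW_\alpha$, only the boundary term of $X$ remains in Green's formula:
\begin{equation}\label{Green}
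\lim_{r\to\infty}(g\,\partial_rW_\alpha-W_\alpha\partial_rg)=\la\varphi,Hg\ra=O(L^c\|Hg\|_*).
\end{equation}

\subsection{The eikonal series for the phase}

Let $\ep>0$ and $L\ge4$. We introduce
$$h=1/L,\quad x=\ep L,\quad \rho=r/L=\cosh\xi,\quad z=\sinh\xi,\quad v=2\eta e^{-x\rho}/\rho .$$
Thus $U=hv$, and $x$ is the impact parameter in units of $1/\mu$. We have $X=-h^2\partial_\rho^2-Q$ with $Q=z^2/\rho^2+h^2/(4\rho^2)$. Let $u=\sqrt{\pi r/2}\,J_L(r)$ be the free solution, and let a prime denote $\partial_\rho$.

As in Olver's treatment of turning points \cite{Olv}, we look for a solution $Au+hBu'$. On the pair $(A,B)$ the operator $X$ acts by
\begin{equation}\label{pair}
X(A,B)=h\,\big(2QB'+Q'B-hA'',\ -2A'-hB''\big).
\end{equation}
We take $A$ and $B$ even in $\xi$ and combine them into $\Psi=A+i(z/\rho)B$. The term of order $h$ in (\ref{pair}) is then $-2ih\partial_z\Psi$.

Say that a function has weight $j$ if it is holomorphic for $|\Im\xi|<\pi/2$ and is $O(|\rho|^{-j})$ in every narrower strip, uniformly in $x$. The potential $v$ has weight 1, because $\Re\rho>0$. By Cauchy's inequalities $\partial_z=\rho^{-1}\partial_\xi$ raises the weight by one, and so does $\partial_\rho=z^{-1}\partial_\xi$ on even functions. Hence, as a formal series acting on $\Psi$,
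$$\sum_nw_nX^{n+1}-hv=h(-2i\partial_z-v)+\sum_{j\ge1}h^{j+1}\mathcal B_j,$$
where each differential operator $\mathcal B_j$ raises the weight by at least two. The formal solution $\Psi=\sum h^n\Psi_n$ is
\begin{equation}\label{rec}
\Psi_0=\exp\Big(i\eta\int_0^\xi e^{-x\cosh\xi'}d\xi'\Big),\qquad
\Psi_n=-\frac i2\Psi_0\int_0^z\Psi_0^{-1}\sum_{j=1}^n\mathcal B_j\Psi_{n-j}\,dz .
\end{equation}
Here $|\Psi_0^{\pm1}|\le e^{\eta|\Im\xi|}$, and functions of weight 2 are integrable in $z$. By induction every $\Psi_n$ has weight 0 and has limits at $z=\pm\infty$. These limits are complex conjugate, since $A$ and $B$ are real for $\rho>0$.

Truncate $\Psi$ to $n<N$ and put $g=\Theta(4\rho)(Au+hBu')$. In (\ref{Taylor}) the local terms together with $-U$ leave a coefficient pair of weight 2 and size $O(h^{N+1})$. The same holds for $X^{N+1}$. The functions $u$ and $hu'$ are $O(L^c)$. Terms with derivatives of $\Theta$ are supported in $L/4\le r\le L/2$ and are exponentially small in $L$, because $|J_L(r)|\le(r/2)^L/\Gamma(L+1)$. Thus $\|Hg\|_*\lesssim L^{c-N}$.

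At infinity $g\simeq|\Psi(\infty)|\sin(r-l\pi/2+\arg\Psi(\infty))$, with $|\Psi(\infty)|=1+O(h)$. So (\ref{Green}) gives $S_l=\Psi(\infty)/\Psi(-\infty)+O(L^{c-N})$ for large $L$. Write the formal ratio as $\exp(i\sum h^n\chi_n(x))$. The $\chi_n$ are real, and they are bounded for $n\ge1$. We can therefore remove the exponent $c$ by increasing $N$:
\begin{equation}\label{phase}
S_l=\exp\Big(i\sum_{n<N}\frac{\chi_n(\ep L)}{L^n}\Big)+O(L^{-N}).
\end{equation}
For bounded $L$ this estimate is trivial, so it holds for all $l$.

\subsection{Explicit form of the corrections}

We reduce each $\chi_n$ to a single contour integral, in the manner of Dunham \cite{Dun}. The equation $Y^2-ihY'=Q$ has the formal solution
$$Y=\frac z\rho\,(1+h^2G_1)+\frac{ih}{2z^2\rho}+O(h^3),\qquad G_1=\frac18\Big(\frac1{z^2}+\frac6{z^4}+\frac5{z^6}\Big).$$
Its coefficients are Laurent polynomials in $z$ and $\rho$, and $Y\to\pm1$ as $z\to\pm\infty$. Hence $\hat\Psi=A+iYB$ has the same limits as $\Psi$. By (\ref{pair}), $X$ acts on $\hat\Psi$ as
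$$X=-2ihY\partial_\rho-h^2\partial_\rho^2=h\big[-2i(1+h^2G_1)\partial_z-h\,\partial_zG\,\partial_z+O(h^3)\big],\qquad G=\rho^2/z^2 .$$
Put $\omega=-i\partial_z\ln\hat\Psi=\sum h^n\omega_n$ and $\mathcal X=\hat\Psi^{-1}(X/h)\hat\Psi$. The formal equation and the phases become
\begin{equation}\label{Ric}
\mathcal X1=(1+\beta^2h\mathcal X)^{-1/2}v,\qquad \chi_n=\int_{\mathcal C}\omega_n\,dz,
\end{equation}
where $\mathcal C$ is the real axis with a small indentation at $z=0$. This gives $2\omega_0=v$ and expresses $2\omega_n$ through the preceding terms and their derivatives.

Each $\omega_n$ is therefore a finite sum of terms $x^{j_1}z^{j_2}\rho^{j_3}e^{-jx\rho}$ with integer exponents and $j\ge1$. The coefficients are polynomials in $\eta$ and $\beta^2$. It follows that $\chi_n$ and its derivatives decrease exponentially as $x\to\infty$. For small $x$, the part of (\ref{Ric}) with $|\rho|\le2$ is entire in $x$, and the rest can be expanded in the exponential integrals $\int_2^\infty\rho^{j'}e^{-jx\rho}d\rho$. Thus
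\begin{equation}\label{smallx}
\chi_n(x)=a_n(x)+b_n(x)\ln x,
\end{equation}
with $a_n,b_n$ meromorphic at $0$. For $n\ge1$ the boundedness of $\chi_n$ forces them to be analytic, with $b_n(0)=0$.

To find the first two corrections we insert into (\ref{Ric})
\begin{align*}
\mathcal X1&=2\omega(1+h^2G_1)+h\,[G\omega^2-i(G\omega)_z]+O(h^3),\\
\mathcal Xv&=v\,\mathcal X1-2iv_z-h\,[(Gv_z)_z+iGvv_z]+O(h^2).
\end{align*}
With $\equiv$ denoting equality up to a total derivative, we obtain
\begin{align*}
2\omega_1&=-\tfrac12\beta^2(v^2-2iv_z)-\tfrac14Gv^2+\tfrac i2(Gv)_z\equiv-\tfrac14(2\beta^2+G)v^2,\\
2\omega_2&\equiv\tfrac58\beta^4v^3+\tfrac i2\beta^2Gvv_z-Gv\omega_1-G_1v\equiv\tfrac18(5\beta^4+2\beta^2G+G^2)v^3-G_1v .
\end{align*}
Integration by parts gives
$$\int_{\mathcal C}\frac{e^{-x\rho}}{z^{2j}\rho}\,dz=\frac{2(-x)^jK_j(x)}{(2j-1)!!},\qquad\int_{\mathcal C}\frac{e^{-x\rho}}{z^2}\,dz=-2xK_0(x).$$
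The remaining integrals are the Bickley functions $\Ki_j(x)=\int_0^\infty e^{-x\cosh\xi}(\cosh\xi)^{-j}d\xi$. Using $K_{j+1}=K_{j-1}+2jK_j/x$, we arrive at the following result.

\begin{theorem}
For every $N\ge1$ the exact phase shifts satisfy (\ref{phase}), uniformly in $l\ge0$ and in small $\ep>0$. The phases are given by (\ref{Ric}). In particular $\chi_0=2\eta K_0(x)$ and
\begin{align}
\chi_1&=2\eta^2\big[xK_0(2x)-\beta^2\Ki_1(2x)\big],\label{chi1}\\
\chi_2&=\eta^3\big[3x^2K_0(3x)-(1+6\beta^2)xK_1(3x)+5\beta^4\Ki_2(3x)\big]\nonumber\\
&\quad-\frac\eta{12}\big[2x^2K_0(x)+(x-x^3)K_1(x)\big].\label{chi2}
\end{align}
\end{theorem}

\section{Asymptotic behavior of the amplitude for graviton exchange}

\subsection{Exact solution for the Newton potential}

For fixed $l$ the error in (\ref{phase}) does not decrease with energy. These waves are governed by the case $\ep=0$, $\beta=1$, which we mark by a superscript 0:
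$$H^0=k(k^2-1)-2\eta/r.$$
In this subsection $l$ is fixed, and the estimates need not be uniform in it.

We use the Mellin transform $\tilde f(\lambda)=\int_0^\infty fr^{\lambda-1}dr$, which was applied to the relativistic Coulomb Hamiltonian in \cite{Her,LOR}. The free solution has the transform
$$M(\lambda)=\sqrt\pi\,2^{\lambda-1}\,\Gamma\big(\tfrac{l+1+\lambda}2\big)\big/\Gamma\big(\tfrac{l+2-\lambda}2\big),\qquad -l-1<\Re\lambda<1.$$
It satisfies $M(\lambda)M(1-\lambda)=\frac\pi2$ and $M(\lambda)M(-\lambda)=\frac\pi2\gamma_l(\lambda)$, where
\begin{equation}\label{gamma}
\gamma_l(\lambda)=\frac{\Gamma(\frac{l+1+\lambda}2)\Gamma(\frac{l+1-\lambda}2)}{2\,\Gamma(\frac{l+2+\lambda}2)\Gamma(\frac{l+2-\lambda}2)}
=\gamma_l(0)\prod_{n\ge0}\frac{1-\lambda^2/(l+2+2n)^2}{1-\lambda^2/(l+1+2n)^2}.
\end{equation}
For $|\Re\lambda|<1$ the numbers $\arg(j^2-\lambda^2)$, $j\ge1$, lie in $(-\frac\pi2,\frac\pi2)$ and tend monotonically to zero. Their alternating sum lies in the same interval, so $\Re\gamma_l>0$. Hence $D=1+2\eta\gamma_l$ has an analytic logarithm in this strip.

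Stirling's formula gives $\gamma_l=|\Im\lambda|^{-1}+O(|\lambda|^{-2})$ at infinity in the strip. We also use the standard representation of the Legendre function of the second kind and its behavior as $a\to0^+$:
$$\int_0^\infty\gamma_l(i\tau)\cos a\tau\,d\tau=\mathcal Q_l(\cosh a)=-\ln\frac a2-\gamma_E-\frac{\Gamma'}{\Gamma}(l+1)+o(1).$$
It implies $\int_0^\tau\gamma_l(i\tau')d\tau'=\ln2\tau-(\Gamma'/\Gamma)(l+1)+O(1/\tau)$. Therefore the odd function
$$\Phi(\tau)=\frac12\int_0^\tau\ln D(i\tau')\,d\tau',\qquad|\Im\tau|<1,$$
equals $\pm(\eta\ln2|\tau|+\sigma_l)+O(1/|\tau|)$ as $\Re\tau\to\pm\infty$, where
\begin{equation}\label{sigma}
\sigma_l=-\eta\frac{\Gamma'}{\Gamma}(l+1)+\frac12\int_0^\infty\Big[\ln\big(1+2\eta\gamma_l(i\tau)\big)-2\eta\gamma_l(i\tau)\Big]d\tau .
\end{equation}

Now define
$$\Phi_*(\tau)=\frac\pi4\int_{-\infty}^\infty\frac{\Phi(\tau')\,d\tau'}{\cosh^2\frac\pi2(\tau-\tau')},\qquad\Xi(\lambda)=\exp\big[-i\Phi_*(-i\lambda-i)\big].$$
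Moving the line of integration continues $\Phi_*$ to $|\Im\tau|<2$. The kernel has integral one and decreases exponentially, so $\Phi_*$ has the same asymptotics as $\Phi$. The residue at the double pole gives $\Phi_*(\tau+i)-\Phi_*(\tau-i)=2i\,d\Phi/d\tau$. Thus $\Xi$ is analytic and bounded for $-\frac32\le\Re\lambda\le\frac12$, and on the line $\lambda=\frac12+i\tau$
\begin{equation}\label{Xi}
\Xi(\lambda-2)=D(\lambda)\Xi(\lambda),\qquad\Xi(\lambda)=e^{\mp i(\eta\ln2|\tau|+\sigma_l)}+O(1/|\tau|)\quad(\tau\to\pm\infty).
\end{equation}

Up to square integrable functions, $u$ equals $\sin(r-l\pi/2)$ and $W^0_\alpha$ equals $\sin(r-l\pi/2+\eta\ln2r+\alpha)$. We apply Stirling's formula to
$$\int_0^\infty e^{\pm ir}r^{\lambda\pm i\eta-1}dr=\Gamma(\lambda\pm i\eta)\,e^{\pm i\pi(\lambda\pm i\eta)/2}.$$
It shows that $\tilde W^0_\alpha-Me^{\mp i(\eta\ln2|\tau|+\alpha)}$ is square integrable on the same line, where $|M|$ is constant. By (\ref{Xi}) and Plancherel's theorem there is a real $y^0\in L^2$ such that $\varphi^0=W^0_{\sigma_l}+y^0$ has the Mellin transform $M\Xi$.

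To verify the equation, take $g(r)=\int u(kr)n(k)dk$ with real $n\in C_c^\infty(0,\infty)$. The transform of $H^0g$ at the point $1-\lambda$ is
$$M(1-\lambda)\big[\tilde n(\lambda+3)-\tilde n(\lambda+1)\big]-2\eta M(-\lambda)\tilde n(\lambda+1).$$
We use Parseval's formula. For $W^0_{\sigma_l}$ it is applied on $\Re\lambda=-\frac12$ and the line is then shifted, which is allowed because $\tilde n$ decreases rapidly. This gives
$$\la\varphi^0,H^0g\ra=\frac1{4i}\int_{\Re\lambda=1/2}\Xi(\lambda)\big[\tilde n(\lambda+3)-D(\lambda)\tilde n(\lambda+1)\big]d\lambda=0 .$$
The last equality follows by moving the line two units to the left in the first term and using (\ref{Xi}). The functions $g$ form a core of $H^0$ in this partial wave. Hence $y^0\in\mathcal H^3$ and $H^0y^0=-H^0W^0_{\sigma_l}$. By (\ref{Green}) the phase of a solution of this form is unique modulo $\pi$.

\begin{theorem}
For $m=\mu=0$ and every $\eta>0$, the quasi-potential equation has a solution equal to $\sin(r-l\pi/2+\eta\ln2r+\sigma_l)$ up to a square integrable function. The exact Coulomb phase $\sigma_l$ is given by (\ref{sigma}).
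\end{theorem}

\subsection{Low partial waves for the Yukawa potential}

Let $m$ and $\mu$ be fixed and $p\to\infty$, so that $\sqrt{1-\beta^2}=O(\ep)$. Write $\approx$ for equality up to $O(L^c\ep\ln\ep^{-1})$. By (\ref{apriori}) we have $\|y^0\|_3\lesssim L^c$, now uniformly in $l$. For all $\alpha,\alpha'$,
\begin{equation}\label{close}
\|(H-H^0)y^0\|\approx0,\qquad\|HW_\alpha-H^0W_\alpha^0\|\approx0,\qquad\la W_{\alpha'},HW_\alpha\ra\approx\la W^0_{\alpha'},H^0W^0_\alpha\ra .
\end{equation}
The first relation follows from $|U-U^0|\le2\eta\ep$ and $|w-k|\lesssim\ep(1+k)$.

For the other two use (\ref{Taylor}) with $N=3$, where $|R_3-R_3^0|\lesssim\ep$. We have $|W_\alpha-W_\alpha^0|\lesssim\min(\ep r,1)$. The functions $(X-U)W_\alpha$ and $X^nW_\alpha$, $2\le n\le4$, differ from their Coulomb values by $O(L^c\min(\ep r,1)/r^2)$. On $r\ge1$ the function $\min(\ep r,1)/r^2$ has $L^2$ norm $O(\ep)$ and integral $O(\ep\ln\ep^{-1})$. This proves the second relation. It also proves the third, once the nonlocal term is written as $\la X^2W_{\alpha'},R_3X^2W_\alpha\ra$.

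Take $\alpha$ from (\ref{exact}) and write $\sigma=\sigma_l$. Formula (\ref{Green}) and the equation $H^0\varphi^0=0$ give
$$\sin(\sigma-\alpha)=\la W_\alpha,HW_\sigma\ra+\la y,HW_\sigma\ra,\qquad0=\la W_\alpha^0,H^0W^0_\sigma\ra+\la H^0W^0_\alpha,y^0\ra .$$
The first terms on the right agree by (\ref{close}). So do the second terms, because
$$\la y,HW_\sigma\ra\approx-\la y,H^0y^0\ra\approx-\la Hy,y^0\ra\approx\la H^0W^0_\alpha,y^0\ra .$$
Hence $\sin(\sigma-\alpha)\approx0$, and (\ref{exact}) yields
\begin{equation}\label{low}
S_l=Ze^{2i\sigma_l}+O(L^c\ep\ln\ep^{-1}),\qquad Z=\big(2e^{-\gamma_E}p/\mu\big)^{2i\eta}.
\end{equation}
The factor $Z$ is the screening phase familiar from the Schr\"odinger equation \cite{Tay}.

\subsection{Summation of the partial waves}

Define $e_n(x)$ by $\exp(i\sum h^n\chi_n)-1=\sum h^ne_n$. These functions and their derivatives decrease exponentially at infinity. By (\ref{smallx}) they have termwise differentiable expansions at $x=0$:
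\begin{equation}\label{en}
e_n(x)+\delta_{n0}\sim x^{-2i\eta}\Big[d_n+\sum_{j\ge1}x^j\cdot(\text{polynomial in }\ln x)\Big].
\end{equation}
The $d_n$ are polynomials in $\beta^2$. Letting $\ep\to0$ at fixed $l$ in (\ref{phase}) and (\ref{low}) gives the large-$L$ expansion
\begin{equation}\label{match}
Ze^{2i\sigma_l}\sim(\ep L)^{-2i\eta}\sum_nd_n^0L^{-n}.
\end{equation}

We write $\fp\int_0$ for the Hadamard finite part, that is, the constant term of $\int_a$ as $a\to0$. Since $\eta>0$, the power $x^{-1}$ never occurs in the integrands below, and the finite part is invariant under rescaling. We write $\rsum g(L)$ for the analytic continuation of $\sum_lg(L)L^{-\lambda}$ to $\lambda=0$. Let $\bar\Theta=1-\Theta$. For a power $g=L^a$ with $a\ne-1$, the Euler-Maclaurin formula gives
\begin{equation}\label{zeta}
\sum_l\bar\Theta(L/\Lambda)g(L)-\fp\int_0^\infty\bar\Theta(L/\Lambda)g(L)\,dL=\rsum g(L)+O(\Lambda^{-\infty}).
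\end{equation}

Two representations of the Legendre function are needed. Let $q=\sqrt{-t}/\mu$ and $\varsigma=\frac12\ep q\sin a$. The Mehler integral and the hypergeometric series read
\begin{align}
P_{L-1/2}(\cos\theta)&=\Pi(x,\ep)=\frac2\pi\int_0^{\pi/2}\frac{\cos(2x\ep^{-1}\arcsin\varsigma)}{\sqrt{1-\varsigma^2}}\,da,\label{Mehler}\\
P_{L-1/2}(\cos\theta)&=\sum_{j\ge0}\pi_j(L)\Big(\frac t{4p^2}\Big)^j,\qquad\pi_j(L)=\frac1{(j!)^2}\prod_{n=1}^j\big[L^2-(n-\tfrac12)^2\big].\label{hyper}
\end{align}
The function $\Pi$ is smooth in $(x,\ep)$, and its derivatives are polynomially bounded in $x$. With $\vartheta=x\partial_x$, its Taylor coefficients $\Pi_n$ in $\ep$ begin with
$$\Pi_0=J_0(qx),\qquad\Pi_1=0,\qquad\Pi_2=-\frac1{24x^2}\vartheta(\vartheta^2-1)J_0(qx).$$

Fix $N$ and put $\Lambda=\ep^{-\nu'}$ with a small $\nu'>0$. Choose $n_0$ so that $\Lambda^{N+2-n_0}\le\ep^N$. We split the sum (\ref{amp}) by $\Theta(L/\Lambda)+\bar\Theta(L/\Lambda)=1$.

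In the first part, Theorem 1 allows us to replace $S_l-1$ by $\sum_{n<n_0}e_n(\ep L)L^{-n}$, with a total error $O(\ep^2\Lambda^{2-n_0})$. The new summand vanishes for $L\le\Lambda$, and its $j$-th derivative is $O(L^{1-j})$. By Poisson summation the sum equals the integral up to $O(\Lambda^{-\infty})$. Writing $\Theta=1-\bar\Theta$ in this integral, we obtain
\begin{equation}\label{split}
\mathcal F=\sum_{n<n_0}\ep^n\,\fp\int_0^\infty x^{1-n}e_n(x)\Pi(x,\ep)\,dx+\ep^2\mathcal L[P_{L-1/2}]+O(\ep^N),
\end{equation}
where
$$\mathcal L[g]=\sum_l\bar\Theta(L/\Lambda)L(S_l-1)g(L)-\sum_{n<n_0}\fp\int_0^\infty\bar\Theta(L/\Lambda)L^{1-n}e_n(\ep L)g(L)\,dL .$$
Each finite part in (\ref{split}) is a distribution of finite order, exponentially decreasing at infinity, applied to $\Pi$. It can therefore be Taylor expanded in $\ep$.

The functional $\mathcal L$ does not depend on $t$. Rescale $L$ by $\Lambda$ and use (\ref{en}) and $|S_l|=1$. This gives
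$$|\mathcal L[g]|\lesssim\Lambda^2\|g(\Lambda\,\cdot)\|_{C^{n_0}[0,2]}.$$
Hence the terms of (\ref{hyper}) with $2j+2\ge N$ contribute $O((\ep\Lambda)^N)$ to $\mathcal F$.

In the remaining terms $\mathcal L[\pi_j]$ we replace $S_l$ by $Ze^{2i\sigma_l}$, and $e_n(x)+\delta_{n0}$ by $d_n^0x^{-2i\eta}$. By (\ref{low}) and (\ref{en}) the error is $O(\Lambda^{c+2j}\ep^{1-\nu'})$. For any given $\nu>0$ and sufficiently small $\nu'$, formulas (\ref{match}) and (\ref{zeta}) now give
\begin{equation}\label{Cj}
\mathcal L[\pi_j]=ZC_j(\eta)-\rsum L\pi_j(L)+O(\ep^{1-\nu}),\qquad C_j(\eta)=\rsum L\pi_j(L)e^{2i\sigma_l}.
\end{equation}
We include the second term in the power series by defining
\begin{equation}\label{Fn}
F_n(t)=\sum_{j=0}^n\fp\int_0^\infty x^{1-j}e_j\Pi_{n-j}\,dx-\sum_{j\ge0}\delta_{n,2j+2}\Big(-\frac{q^2}4\Big)^j\rsum L\pi_j(L).
\end{equation}
For $n=2$ we move $\vartheta(\vartheta^2-1)$ onto $e_0$ by parts. The constant $-1$ in $e_0$ produces the boundary term $\frac1{24}$, which cancels $-\rsum L=-\frac1{24}$.

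Finally, we repeat the argument with $N+1$ in place of $N$ and with $(\ep\Lambda)^{N+1}\le\ep^N$. This improves the remainder to $O(\ep^N)$ and proves the main result.

\begin{theorem}
Fix $m,\mu,\nu>0$ and $N\ge1$. Let $p\to\infty$, with $t\le0$ bounded and $\eta$ in a compact subset of $(0,\infty)$. Then, uniformly,
\begin{equation}\label{all}
\mathcal F=\sum_{n<N}\Big(\frac\mu p\Big)^nF_n(t)+\frac{\mu^2}{p^2}\Big(\frac{2p}{e^{\gamma_E}\mu}\Big)^{2i\eta}\sum_{2j+2<N}\hat C_j\Big(\frac t{4p^2}\Big)^j+O(p^{-N}).
\end{equation}
The $F_n$ are given by (\ref{Fn}) and depend on $p$ only through $\eta$ and $\beta$. The $\hat C_j$ do not depend on $t$, and $\hat C_j=C_j(\eta)+O(p^{-1+\nu})$. In particular (\ref{main}) holds with $C_0=\rsum Le^{2i\sigma_l}$ and
\begin{gather}
F_0=\int_0^\infty xJ_0(qx)(e^{i\chi_0}-1)\,dx,\qquad F_1=i\int_0^\infty J_0(qx)\chi_1e^{i\chi_0}dx,\\
F_2=\fp\int_0^\infty\frac{dx}xJ_0(qx)\Big[i\chi_2-\frac12\chi_1^2+\frac1{24}\vartheta(\vartheta^2-1)\Big]e^{i\chi_0}.\label{F2}
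\end{gather}
\end{theorem}

\subsection{The oscillating term and comparison with earlier results}

It remains to show that $C_0$ is not zero. Stirling's formula gives $\gamma_l(i\tau)=|L+i\tau|^{-1}+O(|L+i\tau|^{-3})$, so that
\begin{equation}\label{largeL}
2\sigma_l=-2\eta\frac{\Gamma'}\Gamma(l+1)-\frac{\pi\eta^2}L+\frac{8\eta^3}{3L^2}+O(L^{-3}).
\end{equation}
As in \cite{KLM}, we subtract the nonrelativistic value $s_l=\Gamma(l+1-i\eta)/\Gamma(l+1+i\eta)$. Its sum telescopes:
$$\sum_{l<n}2Ls_l=\frac{n\,\Gamma(n+1-i\eta)}{(1-i\eta)\Gamma(n+i\eta)} .$$
The large-$n$ expansion of the right side has no constant term, so $\rsum Ls_l=0$. Define $\Delta_l$ by
$$L^{2i\eta}(e^{2i\sigma_l}-s_l)=-\frac{i\pi\eta^2}L+\frac{3i\eta^3-\pi^2\eta^4/2}{L^2}+\Delta_l(\eta).$$
By (\ref{largeL}), $\Delta_l=O(L^{-3})$, locally uniformly in a complex neighborhood of $\eta\ge0$. In terms of the Hurwitz function we obtain the convergent representation
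\begin{equation}
C_0=-i\pi\eta^2\zeta(2i\eta,\tfrac12)+\big(3i\eta^3-\tfrac12\pi^2\eta^4\big)\zeta(1+2i\eta,\tfrac12)+\sum_lL^{1-2i\eta}\Delta_l(\eta).
\end{equation}
The Taylor series of $\Delta_l$ starts with an imaginary multiple of $\eta^2$, and $\zeta(0,\frac12)=0$. The pole of $\zeta$ in the second term therefore gives
\begin{equation}\label{ReC}
\Re C_0=\tfrac32\eta^2+O(\eta^3).
\end{equation}
Since $C_0$ is analytic, it can vanish only at isolated couplings.

There are two independent checks. First, at $\beta=1$ formulas (\ref{chi1}) and (\ref{chi2}) give $\chi_1(0)=-\pi\eta^2$ and $\chi_2(0)=\frac83\eta^3-\frac1{12}\eta$. This agrees with (\ref{largeL}), because $(\Gamma'/\Gamma)(l+1)=\ln L+1/(24L^2)+O(L^{-4})$. Second, at $t=0$ and $\beta=1$ formula (\ref{F2}) gives
$$\Re F_2=\frac1{24}\int_0^\infty\chi_0\,\vartheta^3\chi_0\frac{dx}x-\frac43\eta^2+O(\eta^3)=-\frac54\eta^2+O(\eta^3).$$
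Adding (\ref{ReC}) leaves $\eta^2/4$. This is the value required by the Born cross section $4\pi\eta^2[\mu^{-2}-(4p^2+\mu^2)^{-1}]$, and it would be missed without the contact term.

We now compare with \cite{HHX,Ha}. In terms of the impact parameter $b$ and the longitudinal coordinate $r_3$, the first correction (\ref{chi1}) is
$$\frac{\chi_1}L=-\frac18\,(1+2\beta^2+b\,\partial_b)\int_{-\infty}^\infty U^2\Big(\sqrt{b^2+r_3^2}\Big)dr_3\,\Big|_{b=L}.$$
At $\beta=1$ it contains the term $3\int U^2$ found in those papers. The Yukawa formulas of \cite{HHX}, whose form reappears in \cite{Ha}, keep only this term. The term with $b\,\partial_b$ is of the same order and must be retained.

For the quasi-potential (\ref{LT}) we have $\eta=\kappa^2/\pi+O(p^{-2})$ and $\beta=1+O(p^{-2})$. The coefficients in (\ref{main}) are smooth in these parameters. The amplitude therefore contains a term of relative size $s^{-1+i\kappa^2/\pi}$. Except possibly at isolated values of $\kappa$, it has no expansion in powers of $s^{-1/2}$ and $\ln s$ beyond the first correction.

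Theorem 3 also gives
\begin{equation}
\sigma_{\rm tot}=\frac{8\pi}{\mu^2}\int_0^\infty x\sin^2\Big(\frac{\kappa^2}\pi K_0(x)\Big)dx+O(s^{-1/2}).
\end{equation}
The violation of the Froissart bound stated in \cite{HHX,Ha} thus does not occur for the quasi-potential (\ref{LT}). Its factor $s$ is compensated by the factor $1/(pE)$ in the eikonal phase.

\section{Conclusion}

The formal first correction in the quasi-potential model of linearized gravity has been extended to the expansion (\ref{all}), which holds to every order for the singular Yukawa potential. The second correction has been found in full. Its oscillating part is fixed by the exact Coulomb phases (\ref{sigma}).

The result has two limitations. First, only the leading value of each contact coefficient has been computed. The amplitude is therefore explicit up to $O(p^{-3+\nu})$, and explicit to all orders only up to a polynomial in $t$. Second, $\eta$ must stay bounded, as it does for (\ref{LT}). If the quasi-potential is given a further power of $s$, so that $\eta\propto G_Ns$ with $G_N$ the Newton constant as in \cite{tH}, the theorems apply at any fixed value of $G_Ns$. They do not cover the limit $G_Ns\to\infty$.

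\end{document}
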